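\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title{On 5-canonical maps of 3-folds with large volume--Notes to Chen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Improving a theorem of Todorov, Meng Chen showed that $\varphi_m$ is
birational for all $m\geq 5$ on nonsingular projective 3-folds of volume
$>12^3$. We give a short proof which needs neither an induction on non-klt
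centers nor the classification of surfaces with small invariants. Either the
Seshadri constant of the canonical divisor is at least $3/2$, and vanishing
applies at once, or a single base locus contains the fiber of a pencil.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{\bf Introduction}

All varieties are defined over $\bC$. Given a nonsingular projective variety
$V$ of general type, one asks for which $m$ the map
$\varphi_m:=\Phi_{|mK_V|}$ is birational onto its image. Every $m\geq 3$ will
do for curves and, by Bombieri, every $m\geq 5$ for surfaces.
Hacon--McKernan \cite{HM}, Takayama \cite{Tak} and Tsuji showed that there is
such a bound in each dimension.

Todorov \cite{Tod} discovered that 3-folds of large volume obey the bound for
surfaces: $\varphi_5$ is birational once $\vol(V)>4355^3$. The constant was
lowered by Di Biagio \cite{DB}, and then to $12^3$ by Chen
\cite[Theorem 1.1]{Chen}. More recently Chen--Ding \cite{CD} reached
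$\vol(V)\geq 86$ by an analysis involving Reid's Riemann--Roch formula and
the bicanonical system. Our concern is the simplicity of the argument rather
than the constant. We give a new proof of Chen's theorem:

\begin{thm}\label{main}
If $V$ is a nonsingular projective 3-fold and $\vol(V)>12^3$, then
$\varphi_m$ is birational for every $m\geq 5$.
\end{thm}

The proof in \cite{Chen} runs Takayama's induction on non-klt centers twice,
and uses McKernan's covering families \cite{McK} and Todorov's lemma on
intersecting centers. The remaining case, that of a fibration, relies on the
restriction inequality of Chen--Zuo \cite{CZ} and on separate arguments for
surfaces with $(K^2,p_g)=(1,0)$, $(1,1)$ and $(1,2)$. None of these is quoted
here.

We work at a very general point $x$ of a minimal model $X$. If
$(K_X\cdot C)\geq\frac32\mult_xC$ for all curves $C$, vanishing proves the
theorem. If a curve $C$ violates this inequality, consider the effective
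$\bQ$-divisors $D\sim_{\bQ}K_X$ with $\mult_xD>6$. The main observation is
that they have a common component containing $C$. Otherwise the lc threshold
$\lambda$ of a suitable $D$ along $C$ would satisfy $\lambda>\frac13$ by
adjunction on $X$, and $\lambda<\frac13$ by adjunction on the blow-up of $x$.
One divisor of multiplicity $>6+6$ at $x$ then shows that the common
component is the fiber of a pencil.

Several ideas are borrowed. Lemma \ref{diff} is a form of the differentiation
lemma of Ein--K\"uchle--Lazarsfeld \cite{EKL}, and the base loci $B_t(x)$ are
those studied by Ambro--Ito \cite{AI}. Nakamaye \cite{Nak} and Hwang--Keum
\cite{HK} used differentiation to produce fibrations from small Seshadri
constants. Its combination with adjunction also occurs in the recent work on
non-vanishing surveyed in \cite[Section 4]{CP}. Lemma \ref{surf} is a
Reider-type statement close to Ma\c{s}ek \cite[Proposition 4]{Mas}, and we
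prove it by the method of Sakai \cite{Sak} and Enokizono \cite{Eno}.
Proposition \ref{fib} is essentially \cite[Proposition 2.2]{Chen}. We keep
Chen's use of vanishing there, but obtain the restriction inequality from
ordinary adjunction. All three statements are proved in full below.
\medskip

Besides minimal models of 3-folds and textbook facts (resolution, Bertini,
the negativity lemma, Zariski decomposition, the Hodge index theorem), we use
two general theorems.
\medskip

\noindent{\bf Vanishing} (Kawamata--Viehweg, see \cite[\S1-2]{KMM}).
Let $W$ be a projective variety.
\begin{itemize}
\item[(V1)] If $W$ is nonsingular and $Q$ is a nef and big $\bQ$-divisor
whose fractional part has simple normal crossing support, then
$H^1(W,K_W+\roundup{Q})=0$. On a surface the condition on the support is
unnecessary (see \cite[(1.2.1)]{Mas}).
\item[(V2)] If $W$ is terminal and $N$ is a $\bQ$-Cartier Weil divisor with
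$N-K_W$ nef and big, then $H^1(W,\OO_W(N))=0$.
\end{itemize}
\medskip

\noindent{\bf Adjunction} (see \cite[Theorem 1.2, Corollary 1.4]{FH}; (A2)
goes back to Kawamata \cite{Kaw}). Let $W$ be a normal projective variety and
$\Delta$ an effective $\bQ$-divisor with $K_W+\Delta$ $\bQ$-Cartier.
\begin{itemize}
\item[(A1)] If a prime divisor $S$ has coefficient $1$ in $\Delta$, then on
its normalization $S^\nu$ one has
$(K_W+\Delta)|_{S^\nu}\sim_{\bQ}K_{S^\nu}+\Theta$ with $\Theta\geq 0$.
\item[(A2)] Let the curve $C$ be an lc center, i.e. $(W,\Delta)$ is lc at the
generic point of $C$ and $C$ is the center of a divisor of discrepancy $-1$.
Then $((K_W+\Delta)\cdot C)\geq 2g(C)-2$.
\end{itemize}
\medskip

Our conventions are as follows:
\begin{itemize}
\item ``$\sim_{\bQ}$'' is $\bQ$-linear and ``$\equiv$'' is numerical
equivalence;
\item ``$A\geq B$'' means that $A-B$ is effective;
\item curves and surfaces are irreducible and reduced, and $g(C)$ is the
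geometric genus;
\item a minimal 3-fold is projective, $\bQ$-factorial and terminal, with nef
canonical divisor.
\end{itemize}

\section{\bf Proof of the main statement}

We first treat surfaces and fibered 3-folds.

\begin{lem}\label{surf}
Let $H$ and $N$ be integral divisors on a nonsingular projective surface $S$,
with $H$ nef and big. Assume $N\equiv aH+G$ for a rational number $a>3$ and
an effective $\bQ$-divisor $G$. Then $|K_S+N|$ gives a birational map.
\end{lem}

\begin{proof}
Take two distinct points outside $\Supp G$ and outside the finitely many
curves of $H$-degree zero. Let $\tau:S'\to S$ be their blow-up and
$E=E_1+E_2$ the exceptional divisor. We keep the names $H$ and $G$ for the
pull-backs, and set
$$h:=H^2\geq 1,\qquad M:=aH-2E,\qquad N':=\tau^*N-2E\equiv M+G.$$
As $M^2=a^2h-8>0$ and $(M\cdot H)>0$, the divisor $M$ is big. Let $M=P+Z$ be
its Zariski decomposition, with $P$ nef and big. By (V1),
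\begin{equation}\label{van}
H^1(S',K_{S'}+N'-A)=0
\end{equation}
holds for $A=\rounddown{Z+G}$. Choose a minimal integral divisor $A$ with
$0\leq A\leq Z+G$ for which it holds. Then
\begin{equation}\label{neg}
((N'-A)\cdot\Gamma)\leq 0\quad\text{for every component $\Gamma$ of $A$}.
\end{equation}
Indeed, otherwise $H^1(\Gamma,\omega_\Gamma(N'-A))=0$, and the restriction
sequence gives (\ref{van}) for $A-\Gamma$.

Write $A-G=A_+-A_-$, with $A_+,A_-\geq 0$ having no common component. Then
$A_+\leq A$ and $A_+\leq Z$. By (\ref{neg}),
$$((M-A_+)\cdot A_+)=((N'-A)\cdot A_+)-(A_-\cdot A_+)\leq 0.$$
So $W:=M-2A_+$ satisfies $W^2\geq M^2>0$ and $(W\cdot P)=P^2>0$. Hence $W$ is
big and $(W\cdot H)>0$. The Hodge index theorem gives
$$(W\cdot H)^2\geq h(a^2h-8)>(ah-2)^2.$$
Since $(W\cdot H)=ah-2(A_+\cdot H)$, we get $(A_+\cdot H)<1$.

By the choice of the two points, a component of $A$ other than $E_1,E_2$
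which meets $E$ would contribute at least $1$ to $(A_+\cdot H)$. So there is
no such component. If $E_i$ had coefficient $j>0$ in $A$, then
$((N'-A)\cdot E_i)=2+j$, against (\ref{neg}). Thus $A$ is disjoint from $E$.
Now (\ref{van}) reads $H^1(S',\tau^*(K_S+N)-A-E)=0$, and so $|K_S+N|$
separates the two points.
\end{proof}

\begin{prop}\label{fib}
Let $X$ be a minimal 3-fold of general type, $\pi:Y\to X$ a resolution and
$f:Y\to T$ a fibration onto a smooth projective curve, with general fiber
$F$. Assume $\pi^*K_X\equiv pF+R$ for a rational number $p>5$ and an
effective $\bQ$-divisor $R$. Then $|mK_X|$ gives a birational map for every
$m\geq 5$.
\end{prop}

\begin{proof}
After blowing up further, we may suppose that $R$ and the exceptional
divisors together have simple normal crossing support. Put $L:=\pi^*K_X$. The
surface $F$ is of general type. Let $H$ be the pull-back to $F$ of the
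canonical divisor of its minimal model $F_0$.

The surface $S:=\pi(F)$ has coefficient $1$ in
$\Delta:=S+\frac1p\pi_*R\equiv\frac1pK_X$. By (A1) and the negativity lemma,
$K_X+\Delta$ pulls back on the minimal resolution $\tilde S$ of $S^\nu$ to
$K_{\tilde S}$ plus an effective $\bQ$-divisor. Moreover $K_{\tilde S}$ is
the pull-back of $K_{F_0}$ plus an effective divisor, and $F\to S$ factors
through $\tilde S$. Therefore
\begin{equation}\label{res}
\Big(1+\frac1p\Big)L|_F\equiv H+(\text{an effective $\bQ$-divisor}).
\end{equation}

Set $N:=\roundup{(m-1)L-\frac2pR}$ and take distinct general fibers
$F_1,F_2$. The $\bQ$-divisor
$$(m-1)L-\frac2pR-F_1-F_2\equiv\Big(m-1-\frac2p\Big)L$$
is nef and big. So (V1) yields a surjection
$$H^0(Y,K_Y+N)\longrightarrow\bigoplus_{i=1}^2H^0(F_i,K_{F_i}+N|_{F_i}).$$
By (\ref{res}) we have $N|_F\equiv aH+G$, where $G\geq 0$ and
$$a=\frac{(m-1)p-2}{p+1}\geq\frac{4p-2}{p+1}>3.$$
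By Lemma \ref{surf}, each summand is nonzero and defines a birational map of
$F_i$. Thus $|K_Y+N|$ separates general fibers and is birational on each of
them. Since $\pi_*(K_Y+N)\leq mK_X$, the statement follows.
\end{proof}

\noindent{\bf Notation.} Let $X$ be a minimal 3-fold of general type. Fix a
countable algebraically closed field $k\subset\bC$ over which $X$, $K_X$ and
a projective embedding of $X$ are defined. A complex point of a $k$-variety
is called \emph{very general} if it lies on no proper closed subset defined
over $k$. We recall three standard facts.
\begin{itemize}
\item[(i)] The very general points of a $k$-variety correspond to the
$k$-embeddings of its function field in $\bC$, so they are all conjugate
under $\Aut(\bC/k)$. On $X$, conjugation preserves $K_X$, multiplicities,
genera and intersection numbers.
\item[(ii)] Very general points are smooth points. If an irreducible complex
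subvariety contains one, then they are dense in it, even for the classical
topology, because $k$ is countable.
\item[(iii)] A curve through a very general point of $X$ has $g\geq 2$.
Otherwise, by (i), all very general points would lie on curves with
$g\leq 1$, which is impossible on a variety of general type.
\end{itemize}
For very general $x\in X$ and $t>0$, define the closed set
$$B_t(x):=\bigcap\{\Supp D\mid 0\leq D\sim_{\bQ}K_X,\ \mult_xD>t\},$$
an empty intersection being $X$. It grows with $t$, and
$\gamma(B_t(x))=B_t(\gamma x)$ for $\gamma\in\Aut(\bC/k)$.

\begin{lem}\label{diff}
Let $x$ and $z$ be very general points of $X$ with $z\in B_t(x)$. Then every
effective $\bQ$-divisor $D\sim_{\bQ}K_X$ satisfies
$$\mult_zD\geq\mult_xD-t.$$
\end{lem}

\begin{proof}
Let $Z\subset X\times X$ be the smallest closed set defined over $k$ which
contains $(x,z)$. It is a $k$-variety with $(x,z)$ as a very general point.
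By (i) and (ii), the relation $w\in B_t(u)$ holds for a dense set of points
$(u,w)\in Z$. The second projection $Z\to X$ is dominant, since $z$ is very
general, and so it is smooth at $(x,z)$ by generic smoothness. Hence it has a
holomorphic section $w\mapsto(u(w),w)$ near $z$, with $u(z)=x$.

Let $nD$ be the divisor of $s_0\in H^0(X,nK_X)$, with $nK_X$ Cartier, and put
$j:=\ord_xs_0$. We may assume $j>nt$. The sections of $nK_X$ vanishing to
order $\geq j$ at a variable smooth point $u$ form the kernel of the jet
evaluation map. This is a map of vector bundles defined over $k$, so its rank
is constant near $x$. We may therefore choose sections
$s(u,\cdot)\in H^0(X,nK_X)$, holomorphic in $u$ near $x$, with
$$s(x,\cdot)=s_0,\qquad \ord_us(u,\cdot)\geq j.$$
In local coordinates near $(x,x)$, the function $s(u,w)$ lies in the $j$-th
power of the ideal of the diagonal. Thus the derivative
$\partial_u^\alpha s(u,\cdot)$, which is again a global section of $nK_X$,
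vanishes at $u$ to order $\geq j-|\alpha|$. When $|\alpha|<j-nt$, it
therefore vanishes on $B_t(u)$.

It follows that $\partial_u^\alpha s$ vanishes on $Z$ near $(x,z)$ whenever
$|\alpha|<r:=\roundup{j-nt}$. Taylor's formula in the first variable,
centered at $u(w)$, gives
$$s_0(w)=s(x,w)=O(|x-u(w)|^r)=O(|w-z|^r).$$
So $\ord_zs_0\geq j-nt$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Replace $V$ by a minimal model $X$, so that $K_X^3>12^3$, and fix $m\geq 5$.
\medskip

{\it Case 1.} Suppose $(K_X\cdot C)\geq\frac32\mult_xC$ for every very
general point $x$ and every curve $C$.

Let $\tau:X'\to X$ be the blow-up of two distinct very general points, with
exceptional divisors $E_1,E_2$. Each $2\tau^*K_X-3E_i$ is nef by assumption.
Hence $(m-1)\tau^*K_X-3E_1-3E_2$ is nef, and it is big since its cube is
$(m-1)^3K_X^3-54>0$. As $K_{X'}=\tau^*K_X+2E_1+2E_2$, (V2) gives
$$H^1(X',\OO_{X'}(m\tau^*K_X-E_1-E_2))=0.$$
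So $|mK_X|$ separates any two very general points, and $\varphi_m$ is
birational.
\medskip

{\it Case 2.} Suppose $d:=(K_X\cdot C)<\frac32\mult_xC$ for some very general
point $x$ and some curve $C$.

An effective $D\sim_{\bQ}K_X$ which does not contain $C$ satisfies
$d\geq\mult_xD\cdot\mult_xC$. Hence
\begin{equation}\label{curve}
x\in C\subset B_{3/2}(x)\subset B_6(x).
\end{equation}
For large and divisible $n$ we have $h^0(nK_X)=\frac16K_X^3n^3+O(n^2)$, while
vanishing at $x$ to order $>12n$ imposes at most $\binom{12n+3}{3}$
conditions. So there is an effective $D_0\sim_{\bQ}K_X$ with
$\mult_xD_0>12$. In particular $B_6(x)\neq X$.
\medskip

\noindent{\it Step 1. The set $B_6(x)$ contains a surface $S$ through $x$.}

Assume the contrary. Then $C$ is an irreducible component of $B_6(x)$. By
(\ref{curve}) and Lemma \ref{diff}, for every effective $D\sim_{\bQ}K_X$ and
every very general point $z$ of $X$ lying on $C$,
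\begin{equation}\label{along}
\mult_xD>6\quad\Longrightarrow\quad\mult_zD>9/2.
\end{equation}

We first check that $C$ is smooth at $x$. By (ii), we can choose $z$ as above
to be a smooth point of $C$ on no other component of $B_6(x)$. Conjugating
$x$ to $z$ turns $C$ into a curve $C_z\subset B_{3/2}(z)$ with
$\mult_zC_z=\mult_xC$. By (\ref{along}) we have $B_{3/2}(z)\subset B_6(x)$,
which forces $C_z=C$. Thus $\mult_xC=1$ and $d<\frac32$.

Since $X$ is noetherian, $B_6(x)$ is the intersection of finitely many of the
supports which define it. So it is the base locus of a linear subsystem of
some $|nK_X|$ whose members have multiplicity $>6n$ at $x$. Let $nD$ be a
general member, and let $\lambda>0$ be the lc threshold of $D$ at the generic
point of $C$. By (\ref{along}), $\lambda\leq 2/\mult_CD<1$. No fixed
component of the system contains $C$. By Bertini's theorem, every component
of $\lambda D$ containing $C$ thus has coefficient $\lambda/n<1$. Therefore
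$C$ itself is an lc center of $(X,\lambda D)$. Now (A2) and (iii) give
$$2\leq(1+\lambda)d<\tfrac32(1+\lambda),
\qquad\text{so that}\quad\lambda>\tfrac13.$$

Next let $\tau:X'\to X$ be the blow-up of $x$, with exceptional divisor $E$,
and let $C',D'$ be the strict transforms of $C,D$. Then $C'$ is an lc center
of $(X',\lambda D')$, we have $(E\cdot C')=1$, and
$$K_{X'}+\lambda D'=\tau^*(K_X+\lambda D)+(2-\lambda\mult_xD)E.$$
This time (A2) and (iii) give
$$2\leq(1+\lambda)d+2-\lambda\mult_xD<\tfrac32(1+\lambda)+2-6\lambda,$$
so that $\lambda<\frac13$. This contradiction completes Step 1.
\medskip

\noindent{\it Step 2. The surface $S$ is the fiber of a pencil as in
Proposition \ref{fib}.}

As $S\subset B_6(x)$, it is a component of $D_0$, say with coefficient $p$.
Let $z\in S$ be a very general point of $X$ at which $\Supp D_0$ is smooth.
Such points are dense in $S$ by (ii). Lemma \ref{diff} gives
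$$p=\mult_zD_0>12-6=6.$$
In particular $B_6(z)\subset\Supp D_0$. By Step 1 and conjugation, $B_6(z)$
contains a surface through $z$, and this can only be $S$. Conjugating once
more, we see that for every very general $y\in X$ there is exactly one
surface $S_y$ with $y\in S_y\subset B_6(y)$. Moreover $S_x=S$, and $S_z=S$
for a dense set of $z\in S$.

Let $k(x)\subset\bC$ be the field of values at $x$ of the rational functions
on $X$ defined over $k$. By uniqueness, $S$ is invariant under
$\Aut(\bC/k(x))$. So its Chow point $[S]$ has coordinates in $k(x)$. In other
words, $[S]=\psi(x)$ for a rational map $\psi$ from $X$ to a projective
space, defined over $k$. By conjugation, $\psi(y)=[S_y]$ for all very general
$y$. Hence $\psi$ is constant on $S$. It is not constant on $X$, because
$y\in S_y$.

Working over $k$, take a resolution $\pi:Y\to X$ such that $\psi\circ\pi$ is
a morphism, and let $f:Y\to T$ be the fibration in its Stein factorization.
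Since $x$ is very general, $\pi$ is an isomorphism near $x$, and the fiber
$F$ of $f$ through $x$ is smooth and irreducible of dimension
$3-\dim T\leq 2$. This fiber contains the strict transform of $S$, so the two
coincide and $T$ is a smooth curve. We conclude that
$$\pi^*K_X\sim_{\bQ}\pi^*D_0=pF+R,\qquad R\geq 0,\quad p>6.$$
By Proposition \ref{fib}, $\varphi_m$ is birational.
\end{proof}

\end{document}
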